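\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cnf}{\operatorname{Conf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bmu}{\bar{\mu}_{123}}

\title{The triple linking number as a Hopf degree\\ via a Seifert surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A 3-component link in $S^3$ determines a map from the 3-torus to $S^2$. We give a short proof that, when the pairwise linking numbers vanish, the Hopf degree of this map is twice Milnor's invariant $\bmu$. The map extends over the product of two components with a Seifert surface of the third, and the identity follows from Stokes' theorem on that 4-manifold. No classification of links and no computation on a model link is needed. We also recover the invariance, the ergodic interpretation and the flux formula for Komendarczyk's third order helicity.
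\end{abstract}

\section{Introduction}

Our aim is to give a direct proof of the identity
\begin{equation}\label{eq:intro}
 \mathscr{H}(F_L)=2\,\bmu(L),
\end{equation}
on which Komendarczyk \cite{Kom} bases his third order helicity. Here $L$ is a 3-component link in $S^3$ with vanishing pairwise linking numbers, $F_L$ is an analog of the Gauss map defined on the 3-torus, and $\mathscr{H}$ is the Hopf degree. Interest in such formulas comes from ideal magnetohydrodynamics, where the magnetic field is transported by volume preserving diffeomorphisms, so that the linking of its orbits is conserved. Arnold \cite{Arnold} used the Gauss integral to identify Woltjer's helicity with an average linking number of orbits. To do the same with a higher link invariant one wants to write it, too, as an integral over the product of the components.

Third order invariants of flux tubes were first built from Massey products, see \cite{Berger,LS} and the survey in \cite{AK}. The approach through maps to configuration spaces is due to Koschorke \cite{Koschorke} and Kohno \cite{Kohno}. Identity \eqref{eq:intro} is Theorem 2.2 of \cite{Kom}, where it is stated up to sign. Other proofs and generalizations appear in \cite{Koschorke,DGK1,DGK2,DGK3,CKS}. They proceed through framed cobordism, through a structure theorem for links or string links, or through both.

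In the first part of the paper, Section \ref{sec:main}, we prove \eqref{eq:intro} from Milnor's definition. The torus $L_1\times L_2\times L_3$ bounds $L_1\times L_2\times\Sigma$ inside the configuration space, where $\Sigma$ is a Seifert surface of $L_3$ missing the other two components. Both sides of \eqref{eq:intro} turn out to be the same integral over $\Sigma$, and the factor $2$ is the cross term of a square. The second part, Section \ref{sec:helicity}, derives the consequences for the third order helicity. Section \ref{sec:comparison} compares the argument with earlier ones and records the origin of its ingredients.

\section{Milnor's invariant as a Hopf degree.}\label{sec:main}

Links are smooth, ordered and oriented, and $S^1=\R/\Z$. As in \cite{Kom}, a link $L=\{L_1,L_2,L_3\}$ in $S^3$ is called \emph{Borromean} if its pairwise linking numbers are zero.

We first recall Milnor's definition \cite{Milnor}. Let $\Gamma=\pi_1(S^3\setminus L)$ and $\Gamma_3=[\Gamma,[\Gamma,\Gamma]]$, where $[g,h]=ghg^{-1}h^{-1}$. Based meridians $m_1,m_2,m_3$ of the components generate $\Gamma/\Gamma_3$. Represent the longitude of $L_3$ modulo $\Gamma_3$ by a word in the meridians, and take the \emph{Magnus expansion} of this word, that is, substitute $m_i=1+X_i$ and $m_i^{-1}=1-X_i+X_i^2-\cdots$ with noncommuting variables $X_i$. For a Borromean link the coefficient of $X_1X_2$ does not depend on the choices made. This integer is $\bmu(L)$.

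Next, let $\nu$ be an area form on $S^2$ of total area $1$, and let $f:M\to S^2$ be a smooth map of a closed oriented 3-manifold such that $f^*\nu=d\alpha$. The \emph{Hopf degree} of $f$ is given by Whitehead's integral \cite{BT}
\[
 \mathscr{H}(f)=\int_M\alpha\wedge d\alpha .
\]
Adding a closed form $\beta$ to $\alpha$ changes the integrand by $-d(\beta\wedge\alpha)$, so the choice of $\alpha$ is immaterial. So is the orientation of $S^2$, since reversing it replaces $\alpha$ by $-\alpha$.

Finally, regard $S^3$ as the unit quaternions, and let $\pr:S^3\setminus\{1\}\to\R^3$ be stereographic projection. On the space $\Cnf_3(S^3)$ of ordered triples of distinct points define
\[
 H(x,y,z)=\frac{\pr(x^{-1}z)-\pr(x^{-1}y)}{\|\pr(x^{-1}z)-\pr(x^{-1}y)\|}\in S^2,\qquad \omega=H^*\nu .
\]
If the components of $L$ are parametrized by $x(s)$, $y(t)$, $z(u)$, the map of \cite{Kom} is
\[
 F_L:\T=S^1\times S^1\times S^1\longrightarrow S^2,\qquad F_L(s,t,u)=H(x(s),y(t),z(u)).
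\]
We orient $\T$ by $ds\wedge dt\wedge du$.

\begin{lemma}\label{lem:periods}
Let $S^2$ be suitably oriented. Then for any smooth loops $L_1,L_2,L_3$ with disjoint images, the integrals of $F_L^*\nu$ over the coordinate tori oriented by $dt\wedge du$, $du\wedge ds$ and $ds\wedge dt$ are $\lk(L_2,L_3)$, $\lk(L_3,L_1)$ and $\lk(L_1,L_2)$, respectively.
\end{lemma}

\begin{proof}
For fixed $x$, the map $q\mapsto\pr(x^{-1}q)$ identifies $S^3\setminus\{x\}$ with $\R^3$, and $F_L$ becomes the Gauss map of $L_2$ and $L_3$. So the first integral is $\lk(L_2,L_3)$ up to a universal sign, which we absorb in the orientation of $S^2$.

The coordinates $x$, $\pr(x^{-1}y)$ and $\pr(x^{-1}z)-\pr(x^{-1}y)$ identify $\Cnf_3(S^3)$ with $S^3\times\R^3\times(\R^3\setminus\{0\})$, so $H^2(\Cnf_3(S^3);\R)$ is the line spanned by $[\omega]$. The cyclic permutation of $(x,y,z)$ acts on this line by a real cube root of $1$, hence trivially. Thus the other two integrals are obtained from the first by permuting the loops cyclically.
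\end{proof}

Now let $L$ be Borromean. Then $L_3$ bounds a connected oriented surface $\Sigma\subset S^3$ disjoint from $L_1\cup L_2$. Indeed, start with any connected Seifert surface transverse to $L_1\cup L_2$. If $L_i$ meets it, then two intersection points consecutive along $L_i$ have opposite signs, because $\lk(L_i,L_3)=0$. Remove these two points by attaching a thin tube along the arc between them, and repeat.

Let $\widehat\Sigma$ be the abstract closed surface obtained by capping $\Sigma$ with a disk. Since $H_1(\Sigma)=H_1(\widehat\Sigma)$, there are closed 1-forms $a_1,a_2$ on $\widehat\Sigma$ with
\begin{equation}\label{eq:a}
 \int_c a_i=\lk(c,L_i)\qquad\text{for every loop } c\subset\Sigma .
\end{equation}
After subtracting exact forms we may assume that $a_1$ and $a_2$ vanish on a neighborhood of the disk, and in particular near $\partial\Sigma$. The following formula is classical (see Section \ref{sec:comparison}), and we include its proof.

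\begin{lemma}\label{lem:mu}
$\displaystyle \bmu(L)=-\int_\Sigma a_1\wedge a_2$.
\end{lemma}

\begin{proof}
Present $\widehat\Sigma$ as a polygon with counterclockwise boundary $\prod_k[c_k,d_k]$ and with the disk in its interior. Riemann's bilinear relation and \eqref{eq:a} give
\begin{equation}\label{eq:riemann}
 \int_\Sigma a_1\wedge a_2=\sum_k\bigl(\lk(c_k,L_1)\lk(d_k,L_2)-\lk(d_k,L_1)\lk(c_k,L_2)\bigr).
\end{equation}
The longitude of $L_3$ is $\partial\Sigma$ pushed into the interior of $\Sigma$. It runs clockwise around the disk, so it equals $\bigl(\prod_k[c_k,d_k]\bigr)^{-1}$ in $\Gamma$.

Represent $c_k$ and $d_k$ modulo $\Gamma_3$ by words in the meridians. Exponent sums of meridians are linking numbers, so the Magnus expansions of these words have linear terms
\[
 C_k=\sum_i\lk(c_k,L_i)X_i,\qquad D_k=\sum_i\lk(d_k,L_i)X_i .
\]
From $[g,h]=1+(gh-hg)g^{-1}h^{-1}$ we see that $[c_k,d_k]$ expands as $1+C_kD_k-D_kC_k$ modulo terms of degree at least $3$. To the same order the longitude expands as $1-\sum_k(C_kD_k-D_kC_k)$. Its coefficient of $X_1X_2$ is minus the sum in \eqref{eq:riemann}.
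\end{proof}

We can now prove \eqref{eq:intro}.

\begin{theorem}\label{th:main}
For every 3-component Borromean link $L$ in $S^3$ the form $F_L^*\nu$ is exact, and
\[
 \mathscr{H}(F_L)=2\,\bmu(L).
\]
\end{theorem}

\begin{proof}
Let $W=S^1\times S^1\times\Sigma$ with the product orientation, so that $\partial W=\T$. Since $\Sigma$ misses $L_1\cup L_2$, the map $F_L$ extends to
\[
 G:W\longrightarrow S^2,\qquad G(s,t,z)=H(x(s),y(t),z).
\]
We compare $G^*\nu$ with the closed 2-form
\[
 \theta=a_1\wedge ds+dt\wedge a_2 .
\]
As $H_2(\Sigma)=0$, the group $H_2(W)$ is generated by the coordinate tori of the products $S^1\times S^1\times c$, where $c$ is a loop in $\Sigma$. Apply Lemma \ref{lem:periods} to the loops $L_1,L_2,c$. The three periods of $G^*\nu$ are $\lk(L_2,c)$, $\lk(c,L_1)$ and $\lk(L_1,L_2)=0$, and by \eqref{eq:a} these are also the periods of $\theta$. Therefore
\[
 G^*\nu=\theta+d\alpha
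\]
for some 1-form $\alpha$ on $W$. Since $\theta$ vanishes near $\partial W$, we have $F_L^*\nu=d\alpha$ on $\T$.

Now square this equation, using $\nu\wedge\nu=0$:
\[
 0=\theta\wedge\theta+d\,(2\,\alpha\wedge\theta+\alpha\wedge d\alpha),
 \qquad\text{where}\quad \theta\wedge\theta=2\,ds\wedge dt\wedge a_1\wedge a_2 .
\]
Integrate over $W$. By Stokes' theorem, the vanishing of $\theta$ near $\partial W$, and Lemma \ref{lem:mu},
\[
 \mathscr{H}(F_L)=\int_{\T}\alpha\wedge d\alpha=-\int_W\theta\wedge\theta=-2\int_\Sigma a_1\wedge a_2=2\,\bmu(L).\qedhere
\]
\end{proof}

\begin{remark}
The sign left open in \cite{Kom} is $+$ when $\T$ is oriented by the ordered, oriented components, in agreement with \cite[Theorem B]{DGK2}. Also, the formula for $H$ entered only through the class $[\omega]$. The same proof therefore applies to every smooth map $\Cnf_3(S^3)\to S^2$ that pulls $[\nu]$ back to $\pm[\omega]$.
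\end{remark}

\section{Consequences for the third order helicity.}\label{sec:helicity}

Let $B$ be a smooth vector field on $S^3$ whose flow $\Phi_t$ preserves the volume $dV$. Let $N_1,N_2,N_3\subset S^3$ be disjoint, compact, connected 3-dimensional submanifolds such that $\omega=d\alpha_\omega$ on $N=N_1\times N_2\times N_3$. Let $\mathcal{T}\subset N$ be a measurable set invariant under the $\R^3$-action
\begin{equation}\label{eq:action}
 (x,y,z)\longmapsto(\Phi_s x,\Phi_t y,\Phi_u z).
\end{equation}
The invariant unlinked domains of \cite{Kom} are of this kind, since each has compact closure in a product of disjoint connected open sets on which $\omega$ is exact. Write $B_i$ for $B$ acting in the $i$th factor, and put
\[
 \gamma=\tfrac12\,\alpha_\omega\wedge\omega,\qquad
 \mathsf{H}_{123}(B;\mathcal{T})=\int_{\mathcal{T}}\gamma(B_1,B_2,B_3)\,dV(x)\,dV(y)\,dV(z).
\]
This is the third order helicity of \cite{Kom}, with the normalizing factor $\frac12$ made explicit.

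The form $\gamma$ is closed, because $\omega\wedge\omega=0$. By Lemma \ref{lem:periods}, any link with components $\ell_i\subset N_i$ is Borromean, and Theorem \ref{th:main} gives
\begin{equation}\label{eq:gamma}
 \bmu(\ell_1,\ell_2,\ell_3)=\int_{\ell_1\times\ell_2\times\ell_3}\gamma .
\end{equation}
Piecewise smooth loops $\ell_i\subset N_i$ need not be embedded, and for them we define $\bmu$ after a small perturbation to a link. Since $\gamma$ is closed, the perturbation does not matter and \eqref{eq:gamma} still holds. For the same reason \eqref{eq:gamma} is a trilinear function of the homology classes of the $\ell_i$. Choose loops $c_i^j$ forming a basis of $H_1(N_i;\R)$, and closed 1-forms $h_i^j$ on $N_i$ representing the dual basis. With $\mu^{jkl}=\bmu(c_1^j,c_2^k,c_3^l)$ we obtain
\begin{equation}\label{eq:trilinear}
 \bmu(\ell_1,\ell_2,\ell_3)=\sum_{j,k,l}\mu^{jkl}\int_{\ell_1}h_1^j\int_{\ell_2}h_2^k\int_{\ell_3}h_3^l .
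\end{equation}

Let $K_i$ be the compact invariant set of points whose orbits stay in $N_i$, so that $\mathcal{T}\subset K_1\times K_2\times K_3$. For $x\in K_i$, let $\mathscr{O}_T(x)$ be the orbit segment $\{\Phi_tx: 0\le t\le T\}$, closed up by a path in $N_i$ whose length is bounded independently of $x$ and $T$.

\begin{theorem}[cf.\ {\cite[Sections 4--6]{Kom}}]\label{th:helicity}
For almost every $(x,y,z)\in\mathcal{T}$ the limit
\[
 \bar m_B(x,y,z)=\lim_{T\to\infty}\frac{1}{T^3}\,\bmu\bigl(\mathscr{O}_T(x),\mathscr{O}_T(y),\mathscr{O}_T(z)\bigr)
\]
exists and does not depend on the closing paths. Moreover:
\begin{itemize}
\item[(i)] $\mathsf{H}_{123}(B;\mathcal{T})=\int_{\mathcal{T}}\bar m_B$. In particular, it does not depend on $\alpha_\omega$.
\item[(ii)] $\mathsf{H}_{123}(g_*B;g\mathcal{T})=\mathsf{H}_{123}(B;\mathcal{T})$ for every volume preserving diffeomorphism $g$ of $S^3$ isotopic to the identity.
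\item[(iii)] If each $N_i$ is invariant, then $\mathsf{H}_{123}(B;N)=\sum_{j,k,l}\mu^{jkl}\,\phi_1^j\phi_2^k\phi_3^l$, where $\phi_i^j=\int_{N_i}h_i^j(B)\,dV$ is the flux of $B$ through a cross-section of $N_i$ dual to $h_i^j$.
\end{itemize}
\end{theorem}

\begin{proof}
By Birkhoff's ergodic theorem, the time averages of the bounded function $h_i^j(B)$ converge almost everywhere on $K_i$ to a function $\bar h_i^j$ with the same integral. The closing path contributes $O(1)$ to $\int_{\mathscr{O}_T(x)}h_i^j$. Hence \eqref{eq:trilinear} shows that, almost everywhere,
\begin{equation}\label{eq:m}
 \bar m_B(x,y,z)=\sum_{j,k,l}\mu^{jkl}\,\bar h_1^j(x)\,\bar h_2^k(y)\,\bar h_3^l(z).
\end{equation}

For (i), let $f_T$ be the average of $f=\gamma(B_1,B_2,B_3)$ over $(s,t,u)\in[0,T]^3$ under \eqref{eq:action}. Then $T^3f_T$ is the integral of $\gamma$ over the product of the three orbit segments. By \eqref{eq:gamma} it differs from $\bmu(\mathscr{O}_T(x),\mathscr{O}_T(y),\mathscr{O}_T(z))$ by integrals over products having a closing path as a factor. These are $O(T^2)$, since $\gamma$ is bounded on $N$. So $f_T\to\bar m_B$ boundedly almost everywhere. The action preserves $\mathcal{T}$ and the volume, so $\int_{\mathcal{T}}f_T=\int_{\mathcal{T}}f$ for every $T$, and (i) follows.

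For (ii), the diagonal action of $g$ preserves $[\omega]$, so $\omega$ is exact on $gN$. The map $g$ carries closed up orbits of $B$ to closed up orbits of $g_*B$, and it preserves $\bmu$. Thus $\bar m_{g_*B}(gx,gy,gz)=\bar m_B(x,y,z)$, and (i) applies. For (iii), integrate \eqref{eq:m} over $N$.
\end{proof}

\section{Comparison with the earlier proofs.}\label{sec:comparison}

The proof in \cite{Kom} uses Milnor's link homotopy classification to reduce Theorem \ref{th:main} to the Borromean rings. It then places the rings in a special position relative to a Hopf flow, and reads off the linking number of two fibers of $F_L$ from diagrams. According to \cite{DGK2}, the first proof, up to sign, is contained in Koschorke's work \cite{Koschorke}, which rests on the Pontryagin--Thom construction.

DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick \cite{DGK1,DGK2} give two further proofs. One uses the Murakami--Nakanishi theorem on delta moves and follows a framed link in $\T$ through such a move. The other compares the Habegger--Lin group of string links with fundamental groups of spaces of maps from the 2-torus to $S^2$. The Euclidean version in \cite{DGK3} is deduced from the spherical one. Cohen, Komendarczyk and Shonkwiler \cite{CKS} use string links and Fox's torus homotopy groups. These works prove more than Theorem \ref{th:main}: nonzero linking numbers are allowed in \cite{DGK1,DGK2,DGK3}, and any number of components in \cite{Koschorke,CKS}. We do not address those extensions.

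The closest in spirit to Section \ref{sec:main} are the algebraic proofs of \cite{DGK1,CKS}, where commutators of string links are matched with commutators in the fundamental group of a mapping space. Here each commutator in the longitude is a handle of $\Sigma$, and its contribution is computed by a wedge product. This is why neither group has to be determined.

The separate ingredients are known. The first step of Lemma \ref{lem:periods}, and the idea of permuting the points, are as in \cite{Kom}. Lemma \ref{lem:mu} is the de Rham form of the description of $\bmu$ by triple intersections of Seifert surfaces \cite{Cochran,MM}. For the Magnus expansion of a commutator in this context see also \cite{Park}. Computing a Hopf invariant as a relative cup square is a standard device, going back to Steenrod's functional cup product \cite{Steenrod}, and a related self-intersection number in $\T\times[0,1]$ is used in \cite{DGK1}. What we have not seen elsewhere is the use of the filling $L_1\times L_2\times\Sigma$, on which that square becomes the integrand of Lemma \ref{lem:mu}.

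The statements of Section \ref{sec:helicity} are those of \cite{Kom}, and the flux formula for Borromean tubes is already in \cite{LS}. The functions $\bar h_i^j$ are the coordinates of Schwartzman's asymptotic cycles \cite{Schwartzman}. Using them lets Birkhoff's theorem replace the multi-parameter ergodic theorem applied in \cite{Kom}.

\end{document}
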